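\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gj}{\mathfrak{j}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal Bounds for Completeness of Root Functions]
{Optimal Bounds for Completeness of Root Functions
 of Sturm-Liouville Problems in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a second order elliptic operator with Hermitian principal part in a
Lipschitz domain of $\R^n$, under Robin type conditions with a discontinuous
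oblique derivative. If the energy space lies in $H^s$, the root functions were
known to be complete for perturbations whose norm, modulo compact operators, is
less than $\sin(\pi s/n)$. For perturbations coming from the boundary we replace
the angle $\pi s/n$ by $\pi s/(n-1)$, and we prove that this angle is optimal.
In particular, every norm less than $1$ is admissible for coercive problems in
dimension $n\leq 3$. We also find the optimal bounds for arbitrary perturbations
and for real coefficients in $C^1$ domains, and we remove the smallness condition
for Zaremba type problems with a real oblique derivative.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Completeness theorems for non-self-adjoint operators weigh the angle in which the
resolvent is out of control against the decay of its $s$-numbers. This principle
originates with Keldysh \cite{Kel51} and Lidskii \cite{Lid59}. For smooth second
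order elliptic problems in $\R^n$, Agmon \cite{Agm62} proved completeness provided
that the rays of minimal growth cut the plane into angles less than $2\pi/n$.
Lipschitz domains were treated by Agranovich, see the survey \cite{Agr11}.

Shlapunov and Tarkhanov \cite{ST13} admitted discontinuous boundary operators and
non-coercive forms. They write the operator of the problem as $L_0+\delta L+C$,
where $L_0$ is the isometry of an energy space $H_{\SL}(\cD)$ onto its dual,
$\delta L$ is bounded and $C$ is compact. Their main result (Theorem 4.6 in the
arXiv version) gives completeness if $H_{\SL}(\cD)\hookrightarrow H^s(\cD)$ and
$$
   \arcsin\|\delta L\|<\pi s/n .
$$
The method was carried over to parameter-dependent operators in \cite{PoS15} and to
the Lam\'e system in \cite{PeS15}. We know of no later improvement of the bound.

In this paper we find the best possible bounds. Let $\|\delta L\|<1$. We prove that
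the root functions are complete for every compact $C$ in each of the cases
$$
\begin{array}{lll}
1) & \arcsin\|\delta L\|<\pi\min\{1/n,\ s/(n-1)\},
   & \delta L\ \mbox{arbitrary};\\[2pt]
2) & \arcsin\|\delta L\|<\pi s/(n-1),
   & \delta L\ \mbox{of boundary type};\\[2pt]
3) & \arcsin(\|\delta L\|^2)<\pi/(n-1),
   & \delta L,\ \delta L^\ast\ \mbox{of boundary type},
\end{array}
$$
where in case 3) the boundary is $C^1$ and the leading coefficients are real and
continuous (Theorems \ref{t.main} and \ref{t.real}). We assume G\aa{}rding's
inequality for functions of compact support. It is automatic if the leading
coefficients are continuous on $\overline\cD$, or if $s=1$. The perturbations
produced by the differential problems of \cite{ST13} are then all of boundary type.
If $2s\geq n-1$, case 2) covers the whole range $\|\delta L\|<1$. In case 3) a
one-sided bound on the real part of $\delta L$ may be used instead, so a real
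oblique derivative may be of any size (Corollary \ref{c.Zar}).

None of the three angles can be increased, for any $n$ and $s$ for which it is less
than $\pi/2$ (Theorem \ref{t.sharp}). For $n\geq3$, the examples in cases 2) and 3)
have a genuine oblique derivative as $\delta L$, while $C$ is a non-local operator
of arbitrarily small norm. In the plane we show that the angle $\pi s$ in case 1)
is optimal even for purely differential Robin problems, if the potential may be
singular at one boundary point (Theorem \ref{t.diff}). We do not decide the cases
of equality, nor whether a coercive example exists in which $C$ is differential.

Several ideas are borrowed. That only the $s$-numbers of the non-self-adjoint part
of an operator should matter goes back to Matsaev \cite{Mat64} and to
\cite[Ch.~5, \S~6]{GK69}; Theorem \ref{t.rays} is a version which tolerates an
arbitrary compact term. That a change of boundary conditions is an
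$(n-1)$-dimensional effect was discovered by Birman \cite{Bir62} for smooth
coercive problems, see also \cite{BLL}. Fractional integration is the classical
source of sectorial Volterra operators, and Volterra perturbations of normal
operators are studied in \cite{Bar18}.

\section{The Sturm-Liouville problem}

Let $\cD\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain and
$S\subset\partial\cD$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar
product and the norm of $L^2(\cD)$, and $c$ for various positive constants. After
division by the coefficient of the conormal derivative $\partial_c$, the problem
of \cite{ST13} reads
\begin{equation}\label{eq.SL}
\left\{\begin{array}{rcll}
 -\sum\partial_i(a_{i,j}\partial_ju)+\sum a_j\partial_ju+a_0u&=&f&\mbox{in }\cD,\\
 u&=&0&\mbox{on }S,\\
 \partial_cu+\partial_tu+b_0u&=&0&\mbox{on }\partial\cD\setminus S.
\end{array}\right.
\end{equation}
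The matrix $(a_{i,j})$ is bounded, Hermitian and uniformly positive on real
vectors, and $t$ is a complex tangential field. Let $a_0=a_{0,0}+\delta a_0$ and
$b_0=b_{0,0}+\delta b_0$ with $a_{0,0},b_{0,0}\geq0$. We assume that $a_j$ and
$\delta a_0$ are bounded, that $b_{0,0}$ is integrable, and that $a_{0,0}$ is
bounded outside each neighbourhood of $\overline S$. Suppose that
\begin{equation}\label{eq.form}
 (u,v)_{\SL}=\int_\cD\sum a_{i,j}\partial_ju\,\overline{\partial_iv}\,dx
 +(a_{0,0}u,v)+\int_{\partial\cD\setminus S}b_{0,0}u\bar v\,ds
\end{equation}
is a scalar product on the Lipschitz functions vanishing near $\overline S$. Let
$H=H_{\SL}(\cD)$ be the completion and $H_0$ the closure of
$C^\infty_{\mathrm{comp}}(\cD)$ in $H$. Our standing hypothesis is that there are
continuous embeddings
\begin{equation}\label{eq.emb}
 H\hookrightarrow H^s(\cD)\quad\mbox{for some }0<s\leq1,
 \qquad H_0\hookrightarrow H^1(\cD).
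\end{equation}
The second follows from the first if $s=1$, and also, by G\aa{}rding's inequality,
if $a_{i,j}\in C(\overline\cD)$.

Let $H^-$ be the dual of $H$ with respect to the pairing $(\cdot,\cdot)$, and let
$L_0:H\to H^-$ be the isometry given by $(L_0u,v)=(u,v)_{\SL}$. For a bounded
operator $\delta L$ and a compact operator $C$ from $H$ to $H^-$, denote by $T$ the
operator $L_0+\delta L+C$ in $H^-$ with domain $H$.

\begin{defn}
The operator $\delta L$ is of boundary type if its restriction to $H_0$ is compact.
\end{defn}

The perturbation which corresponds to (\ref{eq.SL}) is defined by
$$
 (\delta Lu,v)=\int_{\partial\cD\setminus S}(\partial_tu+\delta b_0u)\bar v\,ds
 +\Big(\sum a_j\partial_ju+\delta a_0u,\,v\Big),
$$
provided that this form is bounded on $H$. It is always of boundary type, for it
maps $H_0$ continuously to $L^2(\cD)$, which is compactly embedded into $H^-$.

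We transfer everything to $H$. Define $Q$ by $(Qu,v)_{\SL}=(u,v)$. It is compact,
positive and injective, with $\|Q^{1/2}u\|_{\SL}=\|u\|$ and
$\|Qu\|_{\SL}=\|u\|_{H^-}$. Put $K=L_0^{-1}\delta L$, $K_c=L_0^{-1}C$ and
$\delta L^\ast=L_0K^\ast$. Then
$$
 T-\lambda I=L_0F(\lambda),\qquad F(\lambda)=I+K+K_c-\lambda Q .
$$
The root functions of $T$ are the members of chains $u_0,\dots,u_m$ with
$F(\lambda_0)u_0=0$ and $F(\lambda_0)u_i=Qu_{i-1}$. We call them \emph{complete} if
their span is dense in $H$; it is then dense in $L^2(\cD)$ and $H^-$ as well. We
say that they have \emph{infinite defect} if they are orthogonal in $L^2(\cD)$ to
an infinite-dimensional subspace of $H$. Their closed span then has infinite
codimension in each of the three spaces.

\section{Estimates of $s$-numbers}

Let $\Pi$ be the orthogonal projection of $H$ onto $H\ominus H_0$.

\begin{lem}\label{l.snum}
We have $s_j(Q^{1/2}(I-\Pi))=O(j^{-1/n})$ and $s_j(Q^{1/2}\Pi)=O(j^{-s/(n-1)})$.
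\end{lem}

\begin{proof}
The first estimate is that of the embedding $H^1_0(\cD)\hookrightarrow L^2(\cD)$.
For the second it suffices, by the minimax principle, to find for each small
$\delta>0$ a family of $O(\delta^{1-n})$ linear conditions on $u\in\Pi H$ which
imply $\|u\|\leq c\,\delta^s\|u\|_{\SL}$.

For real $\chi\in C^\infty_{\mathrm{comp}}(\cD)$ and Lipschitz $u$ vanishing near
$\overline S$,
$$
 \|\chi u\|^2_{\SL}=\Re(u,\chi^2u)_{\SL}
 +\int_\cD\sum a_{i,j}\,\partial_i\chi\,\partial_j\chi\,|u|^2dx .
$$
As $\|\chi^2u\|_{\SL}\leq c_\chi\|\chi u\|_{H^1}$, this and (\ref{eq.emb}) show
that $u\mapsto\chi u$ is bounded from $H$ to $H^1(\cD)$. So the identity extends to
all $u\in H$, and $\chi^2u\in H_0$. For $u\in\Pi H$ we get the Caccioppoli
inequality
\begin{equation}\label{eq.Cac}
 \|\nabla(\chi u)\|\leq c\,\|u\nabla\chi\|,
\end{equation}
with $c$ independent of $\chi$.

Extend $u$ to $\R^n$ by a bounded linear extension operator for $H^s$. Let $[u]_W$
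be the Slobodetskii seminorm of order $s$ on a cube $W$, or $\|\nabla u\|_{L^2(W)}$
if $s=1$. If $W$ has side $\ell$ and $u$ has mean zero on $W$, then
$\|u\|_{L^2(W)}\leq c\,\ell^s[u]_W$.

Take a Whitney decomposition of $\cD$ into dyadic cubes $W$ whose doubles $2W$ lie
in $\cD$ and have bounded overlap. There are $O(\ell^{1-n})$ cubes of side $\ell$.
Those with $\ell<\delta$ are covered by $O(\delta^{1-n})$ cubes $W'$ of a grid of
mesh $\delta$. We require $u$ to have mean zero on each $W'$, so that
$\|u\|_{L^2(W')}\leq c\,\delta^s[u]_{W'}$.

Now let $W$ have side $\ell\geq\delta$. Choose concentric cubes
$W=W_0\subset\dots\subset W_{2n}=2W$ with sides in arithmetic progression. Cut each
$W_i$ into $m^n$ equal cubes, where $m=\lceil(\ell/\delta)^{1/(2n)}\rceil$, and
require $u$ to have mean zero on all of them. The Poincar\'e inequality and
(\ref{eq.Cac}) give
$$
 \|u\|_{L^2(W_i)}\leq c\,\frac{\ell}{m}\,\|\nabla u\|_{L^2(W_i)}
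 \leq\frac cm\,\|u\|_{L^2(W_{i+1})} .
$$
Hence $\|u\|_{L^2(W)}\leq c\,m^{-2n}\ell^s[u]_{2W}\leq c\,\delta^s[u]_{2W}$.
Summing the squares over all $W$ and $W'$ yields
$\|u\|\leq c\,\delta^s\|u\|_{H^s}$. The number of conditions imposed on the large
cubes is at most $c\sum\ell^{1-n}(\ell/\delta)^{1/2}$, the sum being over dyadic
$\ell\geq\delta$. This is $O(\delta^{1-n})$.
\end{proof}

\section{Rays of minimal growth}

A ray $\arg\lambda=\vartheta$ is of minimal growth if the resolvent of $T$ exists
for large $\lambda$ on it and has norm $O(|\lambda|^{-1})$ in $H^-$. The next lemma
is essentially contained in \cite{ST13}.

\begin{lem}\label{l.rays}
A ray is of minimal growth if and only if $F(\lambda)^{-1}$ exists and is uniformly
bounded for large $\lambda$ on it. This property does not depend on $C$. If there
is such a ray then the spectrum of $T$ is discrete, and a closed angle consisting
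of such rays contains finitely many eigenvalues. If $\|\delta L\|<1$, all rays with
$\arcsin\|\delta L\|<|\vartheta|\leq\pi$ are of minimal growth.
\end{lem}

\begin{proof}
The norm of the resolvent equals $\|QF(\lambda)^{-1}\|$, and
$$
 F(\lambda')F(\lambda)^{-1}=I+(\lambda-\lambda')QF(\lambda)^{-1}.
$$
Fixing a regular point $\lambda'$ gives the first claim. The same identity shows
that $F(\lambda')$ is invertible for large $\lambda'$ in a small angle around the
ray. With the analytic Fredholm theorem this gives the claims on the spectrum.

On a ray of minimal growth,
$F(\lambda)^{-1}Q=\lambda^{-1}(F(\lambda)^{-1}F(0)-I)\to0$. As $Q$ has dense range,
$F(\lambda)^{-1}\to0$ strongly. Thus $\|F(\lambda)^{-1}K'\|\to0$ for each compact
$K'$, and $F(\lambda)+K'$ has a uniformly bounded inverse, too. Finally, let $C=0$
and $\|K\|<1$. Then $|(F(\lambda)u,u)_{\SL}|\geq d\,\|u\|_{\SL}^2$, where $d$ is
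the distance from the ray to the disk $|\zeta-1|\leq\|K\|$, and the Lax-Milgram
lemma applies if $d>0$.
\end{proof}

Let $\gS_q$, $q\geq1$, be the Schatten class with norm $\|\cdot\|_q$. The
regularised determinant $\det(I+Z)$ of order $\lceil q\rceil$ is holomorphic in
$Z\in\gS_q$, equals $1$ at $Z=0$, and vanishes exactly when $I+Z$ is not
invertible. Both $|\det(I+Z)|$ and $\|\det(I+Z)\,(I+Z)^{-1}\|$ are at most
$\exp c(1+\|Z\|_q^q)$, see \cite[\S~XI.9]{DS63}.

\begin{lem}\label{l.det}
Let $\Omega\subset\C$ be a bounded simply connected domain. Let $Z:\Omega\to\gS_q$
be holomorphic, with $Z(\lambda_0)=0$ and $\|Z\|_q^q\leq N$, where $N\geq1$. If a
holomorphic function $f$ satisfies $|f|\leq\|(I+Z)^{-1}\|$ wherever the inverse
exists, then $\log|f|\leq cN$ on each compact set $E\subset\Omega$, with $c$
depending only on $q$, $\Omega$, $\lambda_0$ and $E$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ is the unit disk and $\lambda_0=0$. For suitable $c$,
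the function $cN-\log|\det(I+Z)|$ is a non-negative majorant of $\log|f|$. By
Jensen's inequality its mean over each circle centred at $0$ is at most $cN$. The
Poisson inequality for the subharmonic function $\log|f|$ gives
$\log|f(\lambda)|\leq cN(1+|\lambda|)/(1-|\lambda|)$.
\end{proof}

\begin{thm}\label{t.rays}
Suppose that $KQ^{1/2}\in\gS_{2p}$ with $p\geq1/2$, and that finitely many rays of
minimal growth cut the plane into angles less than $\pi/p$. Then the root functions
of $T$ are complete.
\end{thm}

\begin{proof}
Let $g$ be orthogonal in $H$ to all root functions, and let $u\in H$. The
coefficients of the principal parts of the meromorphic function $F(\lambda)^{-1}u$
are root functions. Hence $f(\lambda)=(F(\lambda)^{-1}u,g)_{\SL}$ is entire.

By Lemma \ref{l.snum}, $Q\in\gS_P$ for some $P\geq\max\{1,p\}$. For a regular point
$\lambda_0$ we have
$F(\lambda)=F(\lambda_0)(I-(\lambda-\lambda_0)F(\lambda_0)^{-1}Q)$. Lemma
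\ref{l.det}, applied after rescaling to large disks centred at $\lambda_0$, shows
that $f$ has order at most $P$. We claim that its order is in fact at most $p$.

There is a ray of minimal growth with $0<\vartheta<2\pi$. Choose $\varepsilon>0$
with $4\varepsilon P<\pi$ and $\varepsilon<\vartheta<2\pi-\varepsilon$, and put
$$
 \Omega=\{1/2<|\lambda|<2,\ \varepsilon<\arg\lambda<2\pi-\varepsilon\}.
$$
For $\lambda\in R\Omega$ write
$$
 G(\lambda):=F(\lambda)(I-\lambda Q)^{-1}=I+K+X(\lambda)+Y(\lambda),
$$
where $X(\lambda)=\lambda KQ(I-\lambda Q)^{-1}$ and
$Y(\lambda)=K_c(I-\lambda Q)^{-1}$. By the spectral theorem, $(I-\lambda Q)^{-1}$
is uniformly bounded, its adjoint tends strongly to zero as $R\to\infty$, and
$\|\lambda Q^{1/2}(I-\lambda Q)^{-1}\|\leq cR^{1/2}$. Hence $\|Y\|\to0$ and
$\|X\|_{2p}\leq cR^{1/2}$, uniformly on $R\Omega$.

At $\lambda_R=Re^{\imath\vartheta}$ the inverse
$G(\lambda_R)^{-1}=I-(K+K_c)F(\lambda_R)^{-1}$ is bounded uniformly for large $R$.
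The same is then true for the inverse of
$B(\lambda)=G(\lambda_R)+Y(\lambda)-Y(\lambda_R)$ on $R\Omega$. We obtain
$$
 F(\lambda)=B(\lambda)\,(I+Z(\lambda))\,(I-\lambda Q),\qquad
 Z(\lambda)=B(\lambda)^{-1}(X(\lambda)-X(\lambda_R)).
$$
Here $Z(\lambda_R)=0$, $\|Z\|_{2p}^{2p}\leq cR^p$ and $|f|\leq c\,\|(I+Z)^{-1}\|$.
Lemma \ref{l.det} gives $\log|f(Re^{\pm2\imath\varepsilon})|\leq cR^p$.

For large $M$ the function $f(\lambda)\exp(-M\lambda^p)$ is therefore bounded on
the sides of the angle $|\arg\lambda|\leq2\varepsilon$. As $4\varepsilon P<\pi$,
it is bounded inside by the Phragm\'en-Lindel\"of theorem. On the remaining arc of
the circle $|\lambda|=R$, Lemma \ref{l.det} gives $\log|f|\leq cR^p$ directly. This
proves the claim.

Since $f$ is bounded on the given rays, the Phragm\'en-Lindel\"of theorem now shows
that it is constant. Thus $h=(F(\lambda)^{-1})^\ast g$ does not depend on
$\lambda$. From $g=F(\lambda)^\ast h$ we get $Qh=0$, whence $h=0$ and $g=0$.
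\end{proof}

\begin{cor}\label{c.rays}
The root functions are complete if rays of minimal growth cut the plane into angles
less than $2\pi\min\{1/n,\,s/(n-1)\}$. If $\delta L$ is of boundary type, angles
less than $2\pi s/(n-1)$ suffice.
\end{cor}

\begin{proof}
By Lemma \ref{l.snum}, $Q^{1/2}\in\gS_{2p}$ for all $2p>\max\{n,(n-1)/s\}$. If
$\delta L$ is of boundary type, we move $K(I-\Pi)$ into $K_c$ and note that
$K\Pi Q^{1/2}\in\gS_{2p}$ for all $2p>(n-1)/s$.
\end{proof}

Lemma \ref{l.rays} and Corollary \ref{c.rays} together give our main completeness
theorem.

\begin{thm}\label{t.main}
Assume (\ref{eq.emb}). Let $C$ be compact, $\|\delta L\|<1$ and
$\theta=\arcsin\|\delta L\|$. Then the spectrum of $T$ is discrete, and for each
$\varepsilon>0$ all but finitely many eigenvalues satisfy
$|\arg\lambda|<\theta+\varepsilon$. The root functions are complete in $H$,
$L^2(\cD)$ and $H^-$ if one of the following conditions holds:

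1) $\theta<\pi\min\{1/n,\,s/(n-1)\}$.

2) $\delta L$ is of boundary type and $\theta<\pi s/(n-1)$.
\end{thm}

\section{The case of real coefficients}

In this section $\partial\cD$ is of class $C^1$, the $a_{i,j}$ are real and
continuous on $\overline\cD$, and $a_{0,0}$ is bounded. Then $s=1$ and
$H_0=H^1_0(\cD)$. We show that there are more rays of minimal growth than Lemma
\ref{l.rays} provides.

Fix a ray $\arg\lambda=\vartheta\in(0,\pi]$. If $\vartheta<\pi/2$, let $(\psi,m)$
be one of the pairs
\begin{equation}\label{eq.pairs}
 \big(\pi/4-\vartheta/2,\ \sqrt{\sin\vartheta}\,\big),\qquad(0,\ \sin\vartheta).
\end{equation}
If $\vartheta\geq\pi/2$, let $(\psi,m)=(0,1)$. Then the principal root
$\zeta=\sqrt{1-re^{\imath\vartheta}}$ satisfies $\Re(e^{\imath\psi}\zeta)\geq m$
for all $r\geq0$. Indeed, for the first pair
$\Re(e^{2\imath\psi}\zeta^2)=\sin\vartheta$, and the sign of
$\Re(e^{\imath\psi}\zeta)$ is that at $r=0$. For the second, with
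$\zeta=x-\imath y$, the same identity reads
$$
 \sin\vartheta=(x^2-y^2)\sin\vartheta+2xy\cos\vartheta\leq x^2/\sin\vartheta .
$$
For the third, $\Re\zeta^2\geq1$. In all cases $\cos\psi\geq m$ and
$\Re(e^{\imath\psi}\sqrt{-\lambda})>0$. By homogeneity and compactness, for each
$m'\in[0,m)$ there is $c_0>0$ such that
\begin{equation}\label{eq.symb}
 \Re\big(e^{\imath\psi}\sqrt{|\xi|^2-\lambda}\,\big)\geq
 m'\sqrt{|\xi|^2+c_0|\lambda|}+c_0\sqrt{|\xi|^2+|\lambda|},
 \qquad\xi\in\R^{n-1}.
\end{equation}
Put $e_\lambda(u,v)=(u,v)_{\SL}-\lambda(u,v)$ and
$\|u\|_\lambda^2=\|u\|_{\SL}^2+|\lambda|\,\|u\|^2$.

\begin{lem}\label{l.DtN}
Let $0\leq m'<m$ and let $\lambda$ on the ray be large. If $v\in H$ and
$e_\lambda(v,\varphi)=0$ for all $\varphi\in H_0$, then
$$
 \Re\,e^{\imath\psi}e_\lambda(v,v)\geq m'\|\Pi v\|_{\SL}^2+c\,\|v\|_\lambda^2 .
$$
\end{lem}

\begin{proof}
Let $\ga$ be the first term of (\ref{eq.form}),
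$\ga_\lambda=\ga-\lambda(\cdot,\cdot)$ and
$N(u)^2=\|\nabla u\|^2+|\lambda|\,\|u\|^2$. Normalise $N(v)=1$. Below, $o(1)$
refers to $|\lambda|\to\infty$ and is uniform in $v$; thus $\|v\|=o(1)$. We shall
find $w\in v+H_0$ with $\|w\|=o(1)$ and
\begin{equation}\label{eq.goal}
 \Re\,e^{\imath\psi}\ga_\lambda(v,v)\geq m'\ga(w,w)+c .
\end{equation}
This suffices. Indeed, $\|\Pi v\|_{\SL}\leq\|w\|_{\SL}$, the terms with $a_{0,0}$
are $o(1)$, the terms with $b_{0,0}$ are the same for $v$ and $w$, and
$\cos\psi>m'$.

Fix $\eta>0$. Choose finitely many smooth real functions $\chi_j$ with
$\sum\chi_j^2=1$ on $\overline\cD$, where $\chi_0$ has compact support in $\cD$ and
each $\chi_j$ with $j\geq1$ is supported in a small boundary chart. A linear map
followed by a $C^1$ flattening takes the part of $\cD$ in the chart into $\R^n_+$.
It takes the coefficients of $\ga$ and $(\cdot,\cdot)$ to within $\eta$ of those of
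the Dirichlet form and the $L^2$ product, for a constant multiple of Lebesgue
measure. Let $\ga^0_\lambda$ be the corresponding flat form. The constants in
$O(\eta)$ below do not depend on the partition.

Put $v_j=\chi_jv$. The Leibniz rule gives
$$
 \sum N(v_j)^2=1+o(1),\qquad
 \sum\ga_\lambda(v_j,v_j)=\ga_\lambda(v,v)+o(1),
$$
and $\ga_\lambda(v_j,\varphi)=o(1)N(\varphi)$ for $\varphi\in H_0$. On the ray,
$|\ga_\lambda(\varphi,\varphi)|\geq cN(\varphi)^2$, and likewise for
$\ga^0_\lambda$. Hence $N(v_0)=o(1)$. For $j\geq1$, cutting off $\varphi$ outside a
neighbourhood of the support of $\chi_j$, we get
$$
 \ga^0_\lambda(v_j,\varphi)=\big(O(\eta)N(v_j)+o(1)\big)N(\varphi),
 \qquad\varphi\in H^1_0(\R^n_+).
$$
Let $g_j$ be the trace of $v_j$. Define two extensions of it by their tangential
Fourier transforms,
$$
 \hat U_j=e^{-x_n\sqrt{|\xi|^2-\lambda}}\,\hat g_j,\qquad
 \hat W_j=e^{-x_n\sqrt{|\xi|^2+c_0|\lambda|}}\,\hat g_j .
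$$
As $\ga_\lambda^0(U_j,\varphi)=0$, the choice $\varphi=v_j-U_j$ yields
$N(v_j-U_j)=O(\eta)N(v_j)+o(1)$.

By Plancherel's theorem,
$$
 \ga^0_\lambda(U_j,U_j)=\int\sqrt{|\xi|^2-\lambda}\,|\hat g_j|^2,\qquad
 \|\nabla W_j\|^2\leq\int\sqrt{|\xi|^2+c_0|\lambda|}\,|\hat g_j|^2,
$$
and both $N(U_j)^2$ and $N(W_j)^2$ are comparable to
$\int\sqrt{|\xi|^2+|\lambda|}\,|\hat g_j|^2$. So (\ref{eq.symb}) implies
$$
 \Re\,e^{\imath\psi}\ga_\lambda(v,v)\geq
 m'\sum_{j\geq1}\|\nabla W_j\|^2+c_1+O(\eta)+o(1),
$$
with $c_1>0$ independent of $\eta$. The function $w=\sum_{j\geq1}\chi_jW_j$ has the
same trace as $v$, and $\|w\|=o(1)$. Since $\sum\chi_j^2=1$ and $\|W_j\|=o(1)$, the
Cauchy inequality gives $\ga(w,w)\leq\sum\|\nabla W_j\|^2+O(\eta)+o(1)$. Taking
$\eta$ small and then $|\lambda|$ large proves (\ref{eq.goal}).
\end{proof}

\begin{thm}\label{t.real}
Under the assumptions of this section, let $\delta L$ and $\delta L^\ast$ be of
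boundary type, $C$ compact and $0\leq\theta<\pi/2$. Suppose that
$$
 \|\delta L\|^2\leq\sin\theta
 \qquad\mbox{or}\qquad
 \Re(\delta Lu,u)\geq-\sin\theta\,\|u\|^2_{\SL}\ \mbox{ for all }u\in H .
$$
Then all rays with $\theta<|\vartheta|\leq\pi$ are of minimal growth. If
$\theta<\pi/(n-1)$, the root functions of $T$ are complete.
\end{thm}

\begin{proof}
The operator $K-\Pi K\Pi$ is compact, and $\Pi K\Pi$ inherits either hypothesis. By
Lemma \ref{l.rays} we may assume that $K=\Pi K\Pi$ and $C=0$ when looking for rays.
By complex conjugation it suffices to consider $\vartheta>\theta$. If
$\vartheta<\pi/2$, use the first pair of (\ref{eq.pairs}) under the first
hypothesis and the second pair under the second. In every case
$\Re\,e^{\imath\psi}(Kv,v)_{\SL}\geq-m'\|\Pi v\|^2_{\SL}$ for some $m'<m$.

Let $F(\lambda)u=f$. The Lax-Milgram lemma gives $u_0\in H_0$ with
$e_\lambda(u_0,\varphi)=(f,\varphi)_{\SL}$ for all $\varphi\in H_0$, and
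$\|u_0\|_\lambda\leq c\,\|f\|_{\SL}$. Lemma \ref{l.DtN} applies to $v=u-u_0$, so
$$
 c\,\|v\|_\lambda^2\leq|e_\lambda(v,v)+(Kv,v)_{\SL}|
 =|(f,v)_{\SL}-e_\lambda(u_0,v)|\leq c'\|f\|_{\SL}\|v\|_\lambda .
$$
Thus $\|u\|_{\SL}\leq c\,\|F(\lambda)u\|_{\SL}$ for large $\lambda$. The real part
of $I+K$ is positive definite, so $F(\lambda)$ is Fredholm of index zero. Hence the
ray is of minimal growth. Completeness follows from Corollary \ref{c.rays}.
\end{proof}

\section{Zaremba type problems}

Let $\partial\cD\in C^2$, let the $a_{i,j}$ be real and continuous on
$\overline\cD$, and let $a_j$, $a_0$, $b_0$ be bounded. Consider (\ref{eq.SL}) with
the boundary conditions
\begin{equation}\label{eq.Zar}
 u=0\ \mbox{ on }S,\qquad
 \partial_cu+\varepsilon\,\partial_tu+b_0u=0\ \mbox{ on }\partial\cD\setminus S,
\end{equation}
where $\varepsilon\in\C$ and $t$ is a real Lipschitz tangential field on
$\partial\cD$. Take $a_{0,0}=1$ and $b_{0,0}=0$. The form
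$$
 \mathfrak t(u,v)=\int_{\partial\cD}
 \big(\partial_tu+\tfrac12(\operatorname{div}_{\partial\cD}t)\,u\big)\bar v\,ds
$$
is skew-Hermitian and bounded on $H^1(\partial\cD)\times L^2(\partial\cD)$. By
interpolation it is bounded on $H^{1/2}(\partial\cD)$, and so on $H$. Let
$\|\mathfrak t\|$ be its norm on $H$.

\begin{cor}\label{c.Zar}
The root functions of problem (\ref{eq.Zar}) are complete if
$$
 |\Im\varepsilon|\,\|\mathfrak t\|<\sin\min\{\pi/2,\ \pi/(n-1)\}.
$$
In particular, they are complete for all real $\varepsilon$, and in this case the
arguments of the eigenvalues tend to zero.
\end{cor}

\begin{proof}
Define $\delta L$ by the form $\varepsilon\mathfrak t$. The remaining terms are
compact, and
$\Re(\delta Lu,u)\geq-|\Im\varepsilon|\,\|\mathfrak t\|\,\|u\|^2_{\SL}$. Apply
Theorem \ref{t.real} and Lemma \ref{l.rays}.
\end{proof}

In \cite{ST13} completeness is obtained for small $|\varepsilon|$. For smooth data,
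real $\varepsilon$ and $S=\emptyset$ it is due to Agmon \cite{Agm62}.

\section{Compact perturbations which destroy completeness}

We now prepare the examples.

\begin{lem}\label{l.orth}
Let $g\in H$. Suppose that $F(\lambda)^\ast v_\lambda=Qg$ for all $\lambda\in\C$,
where $v_\lambda\in H$ is locally bounded in $\lambda$. Then $g$ is orthogonal in
$L^2(\cD)$ to all root functions.
\end{lem}

\begin{proof}
For a chain $u_0,\dots,u_m$ at $\lambda_0$ we have
$F(\lambda)\sum(\lambda-\lambda_0)^{i-m-1}u_i=-Qu_m$. Hence
$\sum(\lambda-\lambda_0)^{i-m-1}(u_i,g)=-(u_m,v_\lambda)$ is bounded near
$\lambda_0$, and all $(u_i,g)$ vanish.
\end{proof}

\begin{lem}\label{l.implant}
Let $0<\theta<\pi/2$ and $\rho>\pi/(2\theta)$. There is a sequence $\{\mu_\nu\}$
with
$$
 |\arg\mu_\nu|\leq\theta,\qquad1\leq|\mu_1|\leq|\mu_2|\leq\dots,\qquad
 \nu=O(|\mu_\nu|^\rho),
$$
which has the following property, for any $H$ and $\delta L$ as above. Suppose
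$\{u_\nu\}$ is orthonormal in $H$ and the vectors $r_\nu=(I+K-\mu_\nu Q)u_\nu$
satisfy
\begin{equation}\label{eq.quasi}
 \lim_{N\to\infty}\ \sup_{\|v\|_{\SL}\leq1}\ \sum_{\nu>N}|(r_\nu,v)_{\SL}|^2=0 .
\end{equation}
Then there is a compact $C$ of arbitrarily small norm such that the root functions
of $L_0+\delta L^\ast+C$ have infinite defect.
\end{lem}

\begin{proof}
Put $\gamma=2\theta/\pi<1$ and choose $a\geq1$ with $1/a+1/\gamma\leq\rho$. On the
real line consider
$$
 P=\langle x\rangle^a+(1+\partial_x)^\gamma,\qquad
 \langle x\rangle=(1+x^2)^{1/2},
$$
the second term being the Fourier multiplier $(1+\imath\xi)^\gamma$.

We first show that $P$ has a Volterra inverse on $\mathcal H=L^2(x_0,\infty)$, for
any $x_0$. Let $\mathcal V$ consist of those $h\in H^{\gamma/2}(\R)$ supported in
$[x_0,\infty)$ for which $\langle x\rangle^{a/2}h\in L^2$. The form of $P$ is
coercive on $\mathcal V$, and $\mathcal V$ is compactly embedded into $\mathcal H$.
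The Lax-Milgram lemma gives a compact operator $V$ in $\mathcal H$ with $PVf=f$ on
$(x_0,\infty)$. By the Paley-Wiener theorem $PVf$ vanishes on $(-\infty,x_0)$. So
$PVf-f$ is an element of $H^{-\gamma/2}_{\mathrm{loc}}$ supported at one point.
As $\gamma<1$, it is zero.

If $h\in\mathcal V$, $h\neq0$ and $Ph=\lambda h$, then for $\tau>0$ the function
$h_\tau=e^{-\tau x}h\in\mathcal V$ satisfies
$\langle x\rangle^ah_\tau+(1+\tau+\partial_x)^\gamma h_\tau=\lambda h_\tau$.
Pairing with $h_\tau$ gives $\Re\lambda\geq\tau^\gamma\cos\theta$ for all $\tau$,
which is absurd. Hence $(I-\lambda V)^{-1}$ is entire.

Next we diagonalise $P$ approximately. Take a real
$\chi\in C^\infty_{\mathrm{comp}}(-1,1)$ with $\sum_m\chi(x-m)^2=1$. For
$\nu=(m,l)\in\mathbb Z^2$ put
$$
 \phi_\nu=2^{-1/2}e^{\imath\pi lx}\chi(x-m),\qquad
 \mu_\nu=\langle m\rangle^a+(1+\imath\pi l)^\gamma .
$$
Since $|\mu_\nu|\asymp\langle m\rangle^a+\langle l\rangle^\gamma$, these numbers,
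ordered by modulus, satisfy the stated bounds. By Parseval's formula,
$Gh=\{(h,\phi_\nu)\}$ is an isometry of $L^2(\R)$ into $\ell^2$.

Write $P^\ast\phi_\nu=\bar\mu_\nu(\phi_\nu+\psi_\nu)$. Then
$\psi_\nu=2^{-1/2}e^{\imath\pi lx}g_\nu(x-m)$, where
$$
 \bar\mu_\nu g_\nu=\big(\langle x+m\rangle^a-\langle m\rangle^a\big)\chi
 +\big((1-\imath\pi l-\partial_x)^\gamma-(1-\imath\pi l)^\gamma\big)\chi .
$$
In each Schwartz seminorm the first term is $O(\langle m\rangle^{a-1})$. The second
is $O(1)$, because all derivatives of $(1-\imath\xi)^\gamma$ of positive order are
bounded. Thus $g_\nu\to0$ in the Schwartz space. Integration by parts gives
$|(\psi_\nu,\psi_{\nu'})|\leq\epsilon_\nu\epsilon_{\nu'}(1+|\nu-\nu'|)^{-3}$ with
$\epsilon_\nu\to0$. By Schur's test this Gram matrix is compact, and so is the
operator $Eh=\{(h,\psi_\nu)\}$. From $PVf=f$ we get
\begin{equation}\label{eq.inter}
 (Gf)_\nu=\mu_\nu\,((G+E)Vf)_\nu,\qquad f\in\mathcal H .
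\end{equation}

Let $U,\mathcal R:\ell^2\to H$ send the standard basis to $\{u_\nu\}$ and
$\{r_\nu\}$. Then $U$ is an isometry, and $\mathcal R$ is compact by
(\ref{eq.quasi}). Let $J:\mathcal H\to H$ be the isometry $UG$. Since
$\mu_\nu Qu_\nu=(I+K)u_\nu-r_\nu$, formula (\ref{eq.inter}) yields
$$
 QJ=((I+K)U-\mathcal R)(G+E)V=(I+K+K')JV,
$$
where $K'=((I+K)UE-\mathcal R(G+E))J^\ast$. The operator in front of $J^\ast$ is
compact on $L^2(\R)$ and independent of $x_0$. Hence $K'$ is compact and
$\|K'\|\to0$ as $x_0\to+\infty$.

Take $C=L_0K'^\ast$. The pencil $F$ of $L_0+\delta L^\ast+C$ satisfies
$$
 F(\lambda)^\ast JV(I-\bar\lambda V)^{-1}f=QJf,\qquad f\in\mathcal H,
$$
and Lemma \ref{l.orth} applies to every $g\in J\mathcal H$.
\end{proof}

\section{Optimality of the bounds}

\begin{thm}\label{t.sharp}
Let $n\geq2$, $0<s\leq1$ and $0<b<1$. In each of the cases below there are a
Lipschitz domain, a form (\ref{eq.form}) satisfying (\ref{eq.emb}) with
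$a_{i,j}\in C(\overline\cD)$, $a_{0,0}=1$, $b_{0,0}=0$ and $S=\emptyset$, an
operator $\delta L$ with $\|\delta L\|\leq b$, and a compact $C$ of arbitrarily
small norm, such that the root functions of $T$ have infinite defect.

1) $\arcsin b>\pi\min\{1/n,\,s/(n-1)\}$.

2) $\arcsin b>\pi s/(n-1)$. Here $\delta L$ and $\delta L^\ast$ vanish on $H_0$.
For $n\geq3$, $\delta L$ is induced by a tangential derivative with bounded complex
coefficients.

3) $s=1$ and $\arcsin(b^2)>\pi/(n-1)$. Here $\delta L$ is as in 2), the boundary is
smooth and $a_{i,j}=\delta_{i,j}$.
\end{thm}

\begin{proof}
The properties of $\delta L$ obtained below are shared by $\delta L^\ast$. So it
suffices to meet the hypothesis of Lemma \ref{l.implant}.

Write $x=(z,y)\in\C\times\R^{n-2}$ and $z=re^{\imath\varphi}$. Let $\partial$ and
$\bar\partial$ be the complex derivatives in $z$, and put
$\gj(u,v)=2(\partial u\,\overline{\partial v}
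-\bar\partial u\,\overline{\bar\partial v})$. Then
$|\gj(u,v)|\leq|\nabla_zu|\,|\nabla_zv|$ and, by Stokes' formula,
\begin{equation}\label{eq.Stokes}
 \int_{|z|<R}\gj(u,v)=-\imath\int_{|z|=R}\partial_\varphi u\,\bar v\,d\varphi .
\end{equation}
For a continuous function $w$ with $0\leq w\leq1$ we use the form
\begin{equation}\label{eq.w}
 (u,v)_{\SL}=\int_\cD\big(\nabla u\cdot\nabla\bar v+(w-1)\,\gj(u,v)
 +u\bar v\big)\,dx .
\end{equation}
Its matrix is Hermitian with real part $(\delta_{i,j})$. For $u=v$ the integrand is
at least $w|\nabla_zu|^2+|\nabla_yu|^2+|u|^2$. Let $d(x)=\dist(x,\partial\cD)$. In
a Lipschitz domain,
$$
 \|u\|^2_{H^s(\cD)}\leq c\int_\cD\big(d^{2-2s}|\nabla u|^2+|u|^2\big)\,dx,
$$
see \cite[Theorem 4.1]{JK95}, where the proof of this implication does not use
harmonicity. So (\ref{eq.emb}) holds whenever $w\geq c\,d^{2-2s}$.

Steps 1 to 3 treat cases 2) and 3) for $n\geq3$.

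\emph{Step 1. Parameters.} Choose $\theta>\pi s/(n-1)$ which is less than
$\arcsin b$ in case 2) and less than $\arcsin(b^2)$ in case 3). Choose $\rho$ and
$\eta>0$ with
$$
 \frac{\pi}{2\theta}<\rho<(1-\eta)\,\frac{n-1}{2s},
$$
and take $\{\mu_\nu\}$ from Lemma \ref{l.implant}.

In case 2) let $\epsilon_0\leq1/4$ be small and $0<\epsilon\leq\epsilon_0$. In case
3) let $\epsilon=\epsilon_0=1$. For each $\phi\in[-\theta,\theta]$ there is
$\kappa$ with $|\kappa|\leq b$ such that $\tau=\epsilon(1+\kappa)$ satisfies
\begin{equation}\label{eq.tau}
 \arg\big(\tau(2-\tau)\big)=\phi,\qquad|\tau(2-\tau)|\asymp\epsilon,\qquad
 \Re(1-\tau)\geq b/2 .
\end{equation}
In case 2) this follows by continuity, as $\arg(1+\kappa)$ takes the values
$\pm\arcsin b$ and $\arg(2-\tau)=O(\epsilon)$. In case 3) we have
$\tau(2-\tau)=1-\kappa^2$, whose argument takes the values $\pm\arcsin(b^2)$ on the
arc $|\kappa|=b$, $|\arg(-\kappa)|\leq\pi/4$.

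For $i\geq1$, cut the set $\{2^{i-1}\leq|\mu|<2^i,\ |\arg\mu|\leq\theta\}$ into
$i^2$ cells of diameter $O(2^i/i)$. Let $\ell_i\leq1$ be a power of $2$ with
$\ell_i\asymp2^{-i(1-\eta)/(2s)}$. Divide the $\mu_\nu$ of each cell into as few
groups of at most $1/\ell_i$ members as possible. There are
$O(i^2+2^{i\rho}\ell_i)$ groups $g$ at level $i$, and for them we put
$\ell_g=\ell_i$. By the choice of $\rho$, $\sum_g\ell_g^{n-2}<\infty$. Placing
dyadic cubes in order of decreasing size, we find open cubes $B_g\subset\R^{n-2}$
of side $\ell_g$ whose doubles are disjoint and lie in one closed cube $Y$.

Put $\epsilon_g=\epsilon_0\ell_g^{2-2s}$. Pick a member $\mu_g$ of $g$, and choose
$\kappa_g$ and $\tau_g$ by (\ref{eq.tau}) for $\epsilon=\epsilon_g$ and
$\phi=\arg\mu_g$. Let $k_g=\lceil|\mu_g/(\tau_g(2-\tau_g))|^{1/2}\rceil$. Then
$k_g\ell_g\asymp2^{i\eta/2}$. Assign to the members of $g$ distinct integers
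$k=k_\nu\in[k_g,k_g+1/\ell_g]$. As $\nu\to\infty$,
\begin{equation}\label{eq.match}
 \mu_\nu=(1+o(1))\,k^2\tau_g(2-\tau_g),\qquad|\mu_\nu|\asymp\epsilon_gk^2 .
\end{equation}

\emph{Step 2. The problem.} Take a smooth bounded domain which is invariant under
rotations in $z$, lies in the cylinder $|z|<1$, and coincides with it for $y$ near
$Y$. If $s=1$, this is $\cD$. If $s<1$, we obtain $\cD$ by replacing the unit disk
over each $y\in B_g$ by the disk of radius $1+\dist(y,\partial B_g)$. The radius is
a Lipschitz function of $y$ near $Y$, so $\cD$ is a Lipschitz domain. Let $\cD_g$
be the part of $\cD$ over $B_g$.

As $\ell_g\to0$, there is a continuous function $\ell(y)$ with values in $[0,1]$
which equals $\ell_g$ on $B_g$. Use (\ref{eq.w}) with
$$
 w=\epsilon_0\max\{\ell(y),d(x)\}^{2-2s},
$$
which means $w=\epsilon_0$ if $s=1$. Define
$$
 (\delta Lu,v)=\sum_g\epsilon_g\kappa_g\int_{\cD_g}\gj(u,v)\,dx .
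$$
Since $\epsilon_g\leq w$ on $\cD_g$, we have $\|\delta L\|\leq b$. By
(\ref{eq.Stokes}) this form equals $\int_{\partial\cD}\partial_tu\,\bar v\,ds$,
where $\partial_t$ is a bounded multiple of the tangential derivative
$\partial_\varphi$. The adjoint is obtained by conjugating the $\kappa_g$.

\emph{Step 3. Surface waves.} For $\mu_\nu\in g$ write $k=k_\nu$, $\tau=\tau_g$ and
$h=r^{k(1-\tau)}e^{\imath k\varphi}$. Then $-\Delta_zh=k^2\tau(2-\tau)r^{-2}h$ and
$r\partial_rh=k(1-\tau)h$. By Green's formula and (\ref{eq.Stokes}), for every $R$,
\begin{equation}\label{eq.slice}
 \int_{|z|<R}\big(\nabla_zh\cdot\nabla_z\bar v+(\tau-1)\,\gj(h,v)\big)
 =k^2\tau(2-\tau)\int_{|z|<R}r^{-2}h\bar v .
\end{equation}
Let $u=\chi_g(y)h$, where $\chi_g$ is a rescaled fixed cut-off function supported
in $B_g$ and equal to $1$ where $\dist(y,\partial B_g)\geq\ell_g/4$. Put
$u_\nu=u/\|u\|_{\SL}$. These functions are orthonormal, since any two have disjoint
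supports or different $k$. We claim that
\begin{equation}\label{eq.small}
 \|(r^{-2}-1)u\|=o(\|u\|),\qquad
 \|\nabla_yu\|+\|\nabla u\|_{L^2(w\neq\epsilon_g)}=o(|\mu_\nu|^{1/2}\|u\|).
\end{equation}
The first relation holds because $k\,\Re(1-\tau)\to\infty$ and the radii tend to
$1$. If $s=1$, then $w=\epsilon_g$ everywhere and $|\mu_\nu|\asymp k^2$, so the
second follows from $k\ell_g\to\infty$.

If $s<1$, then $w=\epsilon_g$ at the points of $\cD_g$ with $r\geq1$. So both norms
in the second relation involve only the set $r\leq1+\ell_g/4$. On a fixed portion
of $B_g$ we have $\chi_g=1$ and the radius exceeds $1+\ell_g/3$. Hence both norms
are $O(ke^{-ck\ell_g})\|u\|$. This is $o(\|u\|)$, because
$k\ell_g\asymp2^{i\eta/2}$ and $\log k=O(i)$. Thus (\ref{eq.small}) is proved.

By (\ref{eq.slice}), $\|u\|_{\SL}\,(r_\nu,v)_{\SL}$ equals
$$
 \int_{\cD_g}\Big(\big(k^2\tau(2-\tau)r^{-2}+1-\mu_\nu\big)u\bar v
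 +\nabla_yu\cdot\nabla_y\bar v+(w-\epsilon_g)\,\gj(u,v)\Big)dx .
$$
Here $v$ may be replaced by its $k$-th harmonic $v_k$ in $\varphi$. Let
$p_\nu(v)^2$ be the integral (\ref{eq.w}) for the pair $(v_k,v_k)$, taken over
$\cD_g$ only. Rotation invariance gives $\sum p_\nu(v)^2\leq\|v\|^2_{\SL}$. The
angular derivative and (\ref{eq.match}) give
$p_\nu(v)\geq c\,|\mu_\nu|^{1/2}\|v_k\|_{L^2(\cD_g)}$, and in particular
$\|u\|_{\SL}\geq c\,|\mu_\nu|^{1/2}\|u\|$. From (\ref{eq.match}) and
(\ref{eq.small}) we now get $(r_\nu,v)_{\SL}=o(1)\,p_\nu(v)$ uniformly in $v$. This
proves (\ref{eq.quasi}).

\emph{Step 4. The remaining cases.} It remains to treat $\arcsin b>\pi/n$ in case
1), where we put $p=n/2$, and $n=2$ in case 2), where we put $p=1/(2s)$. Let
$\theta=\arcsin b$ and $\pi/(2\theta)<\rho<p$, and take $\{\mu_\nu\}$ from Lemma
\ref{l.implant}. We shall exhibit mutually orthogonal $Q$-invariant subspaces
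$H^{(k)}$ and unit vectors $e_k,h_k\in H^{(k)}$ with
\begin{equation}\label{eq.diag}
 h_k-e_k\to0,\qquad(I-\lambda_kQ)e_k\to0,\qquad\lambda_k\sim c_1k^{1/p}.
\end{equation}
Given these, put $k_\nu=\nu+\lfloor(|\mu_\nu|/(c_1\cos\theta))^p\rfloor$ and
$1+\kappa_\nu=\cos\theta\,\mu_\nu/|\mu_\nu|$. The $k_\nu$ are distinct,
$|\kappa_\nu|\leq\sin\theta=b$, and $(1+\kappa_\nu)\lambda_{k_\nu}\sim\mu_\nu$. Let
$K=\sum\kappa_\nu(\cdot,h_{k_\nu})_{\SL}h_{k_\nu}$ and $u_\nu=e_{k_\nu}$. Then the
$r_\nu$ are orthogonal and tend to zero, which gives (\ref{eq.quasi}).

In the first case take a cube with $w=1$, and let $h_k=e_k$ be the Neumann
eigenfunctions and $H^{(k)}=\C e_k$. Then (\ref{eq.diag}) is Weyl's law.

In the second case $s<1/2$. Take the unit disk with $w=(1-r)^{2-2s}$, and let
$H^{(k)}$ be the space of $k$-th harmonics. Put $e_k=z^k/\|z^k\|_{\SL}$ and
$\lambda_k=\|e_k\|^{-2}$. Euler's beta integral gives $\lambda_k\sim c_1k^{2s}$ and
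$\|w\,\partial e_k\|=O(k^{s-1})$. For $v\in H^{(k)}\cap H_0$ we have
$k\|v\|\leq\|\nabla v\|\leq c\,\|v\|_{\SL}$, whence
$$
 |(e_k,v)_{\SL}|+\lambda_k|(e_k,v)|\leq c\,k^{s-1}\|v\|_{\SL}.
$$
Thus $h_k=\Pi e_k/\|\Pi e_k\|_{\SL}$ satisfies $h_k-e_k\to0$. Moreover
$H^{(k)}=\C e_k+(H^{(k)}\cap H_0)$, the two summands are asymptotically orthogonal,
and $(I-\lambda_kQ)e_k$ is orthogonal to $e_k$. So the last estimate also gives
$(I-\lambda_kQ)e_k\to0$. Finally $K=\Pi K\Pi$, as required in case 2).
\end{proof}

\section{A differential example}

We close with a Robin problem for the Cauchy-Riemann form, of the kind considered
in \cite{ST13}, in which no non-local term is needed.

\begin{thm}\label{t.diff}
Let $n=2$ and $\pi s<\theta<\pi/2$. There is a problem (\ref{eq.SL}) with $t=0$ and
$S$ a single point, such that (\ref{eq.emb}) holds, the operator of the problem is
$L_0+\delta L+C$ with $\|\delta L\|\leq\sin\theta$ and $C$ compact, and the root
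functions have infinite defect. The $a_{i,j}$ are constant. All other coefficients
are bounded, except that $a_{0,0}$ and $\delta a_0$ are unbounded near $S$.
\end{thm}

\begin{proof}
Put $\gamma=\theta/(\pi/2-\theta)$, so that $\gamma/(1+\gamma)=2\theta/\pi>2s$.
Choose $\alpha$ strictly between $2s$ and $\gamma/(1+\gamma)$, and then $a\geq1$
with $\sigma:=(1-\alpha)a\gamma-\alpha(1+a)>0$. Let $\cD$ be the image of the angle
$|\arg(\omega-1)|<\pi/2-\theta$ under $z=\omega^{-1/a}$, and let $S=\{0\}$. The
domain is bounded by two $C^1$ arcs meeting at non-zero angles, so it is Lipschitz.

Put $\xi=z^{1+a}/a$, so that $\xi\partial=-\partial/\partial\omega$. Put
$q=\omega^\gamma$ and $\beta=\xi\bar\nu/2$, where $\nu$ is the complex unit outward
normal. Then $|\arg q|\leq\theta$, and $|\arg\beta|=\theta$ because conformal maps
preserve angles. The problem is
$$
 -\Delta u-\bar\partial(\bar\xi u)+\bar qu=f\ \mbox{ in }\cD,\qquad
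 2\bar\nu\,\bar\partial u+\bar\beta u=0\ \mbox{ on }\partial\cD\setminus S .
$$
We take $4(\bar\partial u,\bar\partial v)$ as the first term of (\ref{eq.form}),
with $a_{0,0}=|q|/\cos\theta$ and $b_{0,0}=|\beta|/\cos\theta$. Then
$|\bar q-a_{0,0}|\leq a_{0,0}\sin\theta$ and
$|\bar\beta-b_{0,0}|\leq b_{0,0}\sin\theta$. These two differences define
$\delta L$, and $\|\delta L\|\leq\sin\theta$. The operator
$Cu=-\bar\partial(\bar\xi u)$ is bounded from $H$ to $L^2(\cD)$, so it is compact
once (\ref{eq.emb}) is known.

Since $s/\alpha<1/2$, we have
$$
 \|u\|_{H^{s/\alpha}(\cD)}\leq
 c\,\big(\|\bar\partial u\|+\|u\|+\|u\|_{L^2(\partial\cD)}\big),
$$
see \cite[Theorem 1.1]{PoS15}. Write $u=\sum u_j$ by a dyadic partition of unity,
with $|z|\asymp2^{-j}$ on the support of $u_j$. As $|q|=|z|^{-a\gamma}$ and
$|\beta|\asymp|z|^{1+a}$,
$$
 \|u_j\|\leq c\,2^{-ja\gamma/2}\|u\|_{\SL},\qquad
 \|u_j\|_{H^{s/\alpha}}\leq c\,2^{j(1+a)/2}\|u\|_{\SL}.
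$$
Interpolation gives $\|u_j\|_{H^s}\leq c\,2^{-j\sigma/2}\|u\|_{\SL}$, so $H$ maps
continuously to $H^s(\cD)$. The map is injective, since by Stokes' formula $u$ and
$\bar\partial u$ determine the boundary values away from $0$. This proves
(\ref{eq.emb}).

Stokes' formula also gives
$$
 (Tu,v)=4(\bar\partial u,\bar\partial v)+(u,\ \xi\partial v+qv).
$$
For a large integer $N$ let $g=\omega^{-N}$ and
$$
 v_\lambda(\omega)=\int_0^\infty
 \exp\Big(\bar\lambda x-\int_0^x(\omega+x')^\gamma dx'\Big)\,g(\omega+x)\,dx .
$$
We have $\Re(\omega+x')^\gamma\geq(x')^\gamma\cos\theta$ and
$|\omega+x|\geq|\omega|$. Hence the integral converges for all $\lambda\in\C$, and
$v_\lambda=O(|\omega|^{-N})$ locally uniformly in $\lambda$. The function
$v_\lambda$ is holomorphic and satisfies
$\xi\partial v_\lambda+(q-\bar\lambda)v_\lambda=g$. For large $N$, therefore, $g$,
$v_\lambda$ and their gradients vanish at $z=0$ to high order. So they belong to
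$H$, and $v_\lambda$ is locally bounded there. Finally,
$((T-\lambda I)u,v_\lambda)=(u,g)$ for all $u\in H$, that is,
$F(\lambda)^\ast v_\lambda=Qg$. By Lemma \ref{l.orth}, the root functions are
orthogonal to $z^{aN}$ for all large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm62}
S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic
boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem{Agr11}
M. S. Agranovich, \emph{Spectral problems in Lipschitz domains}, Sovrem. Mat.
Fundam. Napravl. \textbf{39} (2011), 11--35.

\bibitem{Bar18}
A. Baranov, \emph{Spectral theory of rank one perturbations of normal compact
operators}, arXiv:1804.02349.

\bibitem{BLL}
J. Behrndt, M. Langer and V. Lotoreichik, \emph{Spectral estimates for resolvent
differences of self-adjoint elliptic operators}, arXiv:1012.4596.

\bibitem{Bir62}
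M. Sh. Birman, \emph{Perturbations of the continuous spectrum of a singular
elliptic operator by varying the boundary and the boundary conditions}, Vestnik
Leningrad. Univ. \textbf{17} (1962), no.~1, 22--55.

\bibitem{DS63}
N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part II}, Interscience, New
York, 1963.

\bibitem{GK69}
I. C. Gohberg and M. G. Krein, \emph{Introduction to the Theory of Linear
Nonselfadjoint Operators}, Amer. Math. Soc., Providence, RI, 1969.

\bibitem{JK95}
D. Jerison and C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz
domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{Kel51}
M. V. Keldysh, \emph{On the characteristic values and characteristic functions of
certain classes of non-self-adjoint equations}, Dokl. Akad. Nauk SSSR \textbf{77}
(1951), 11--14.

\bibitem{Lid59}
V. B. Lidskii, \emph{Conditions for completeness of a system of root subspaces for
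non-selfadjoint operators with discrete spectrum}, Trudy Moskov. Mat. Obshch.
\textbf{8} (1959), 83--120.

\bibitem{Mat64}
V. I. Matsaev, \emph{Several theorems on completeness of root subspaces of
completely continuous operators}, Dokl. Akad. Nauk SSSR \textbf{155} (1964),
273--276.

\bibitem{PeS15}
A. Peicheva and A. Shlapunov, \emph{On the completeness of the root functions of
the Sturm-Liouville problems for the Lam\'e system in weighted spaces}, Z. Angew.
Math. Mech. \textbf{95} (2015), 1202--1214; arXiv:1904.06806.

\bibitem{PoS15}
A. Polkovnikov and A. Shlapunov, \emph{On non-coercive mixed problems for
parameter-dependent elliptic operators}, Math. Commun. \textbf{20} (2015),
131--150; arXiv:1904.06042.

\bibitem{ST13}
A. Shlapunov and N. Tarkhanov, \emph{On completeness of root functions of
Sturm-Liouville problems with discontinuous boundary operators}, J. Differential
Equations \textbf{255} (2013), 3305--3337; arXiv:1904.06045.

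\end{thebibliography}

\end{document}
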